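# Multi-Energy and Multi-Mean-Payoff Games: Hardness in Dimension Two and the Exact Pseudo-Polynomial Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Velner, Chatterjee, Doyen, Henzinger, Rabinovich and Raskin proved that multi-energy games with unknown initial credit, and multi-mean-payoff games, are coNP-complete when the dimension is unbounded. We prove that they are coNP-complete already in dimension two. We then determine how the complexity depends on the largest weight $W$ in every fixed dimension $d\ge2$. Given a polynomial-time solver for ordinary mean-payoff games, these games can be solved in time $W^{d(d-1)}$ times a polynomial (expected time, for energy games). Under the Strong Exponential Time Hypothesis, the exponent $d(d-1)$ cannot be lowered. Without any such solver, we solve multi-energy games on $n$ vertices deterministically in time $(2nW+1)^{d^2}(2dn)^d$ times a polynomial, improving the published bound $(nW)^{O(d^3)}$.

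## 1. Introduction

A *game* $G$ is a finite directed graph without dead ends. Its vertex set $V$ is partitioned between Players 1 and 2, and each edge $e$ carries an integer vector $w(e)$. Let $n=|V|$, let $W\ge1$ bound the absolute values of the weights, and let $|G|$ be the length of the binary encoding.

Each problem below asks whether Player 1 wins from a given vertex.

- **Energy$_d$.** There are $d$ coordinates. For some initial credit, Player 1 must keep all running sums nonnegative. This is also the multi-mean-payoff problem for finite-memory strategies [1, Lemma 6].
- **Inf$_d$.** There are $d$ coordinates. In each, the lim inf of the average weight must be nonnegative.
- **Mix$_d$.** The lim inf of the average must be nonnegative in $d-1$ coordinates. The lim sup must be nonnegative in each of one or more further coordinates.

The last two families cover all the mean-payoff threshold problems of [1].

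### Previous results

The main theorems of Velner et al. [1] say that these problems are coNP-complete when $d$ is part of the input. For $d=1$ they lie in NP ∩ coNP. The hardness proof uses one coordinate per literal of a formula. (The NP-hardness in dimension two in [1] concerns a different problem, in which Player 1 must be memoryless.)

For fixed $d$, the following pseudo-polynomial algorithms are known.

- Chatterjee and Velner [2] solve Inf$_d$ in time $O(n^2|E|\,dW\,(dnW)^{d^2+2d+1})$.
- Jurdziński, Lazić and Schmitz [3] solve Energy$_d$ in time $(nW)^{O(d^4)}$, by reduction to bounding games.
- Colcombet, Jurdziński, Lazić and Schmitz [4] lower the cost of bounding games to $(nW)^{O(d^3)}$.

Preprints from 2026 solve one-dimensional mean-payoff games in polynomial time; see [5], which refines an algorithm of OpenAI. Applying such a solver to the reduction of [4] gives $(nW)^{O(d^2)}$, with a constant in the exponent proportional to the degree of the solver's running time.

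I know of no earlier hardness result for these problems in any fixed dimension, beyond what they inherit from dimension one.

### New results

**Theorem 1.** *Energy$_2$, Inf$_2$ and Mix$_2$ are coNP-complete. For Mix$_2$, one lim sup coordinate suffices.*

Dimension two is optimal unless NP = coNP. The proof also shows that the energy mean-payoff games of Bruyère et al. [6] with non-strict threshold, which they placed in coNP, are coNP-complete.

**Theorem 2.** *Fix $d\ge2$ and $\varepsilon>0$. Suppose that one of Energy$_d$, Inf$_d$, Mix$_d$ can be solved*

- *in time $W^{d(d-1)-\varepsilon}\,\mathrm{poly}(|G|)$, or*
- *in time $O(n^{d(d-1)-\varepsilon})$ on games with weights in $\{-1,0,1\}$.*

*Then, for some $\varepsilon'>0$, satisfiability of Boolean circuits $\varphi$ with $N$ inputs can be decided in time $2^{(1-\varepsilon')N}\mathrm{poly}(|\varphi|)$. In particular, the Strong Exponential Time Hypothesis (SETH) fails.*

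The reduction is deterministic, so a randomized algorithm would refute randomized SETH.

**Theorem 3.** *Fix $d$. Allow an oracle for one-dimensional mean-payoff games, queried only on games of size $\mathrm{poly}(|G|)$.*

1. *Inf$_d$ and Mix$_d$ can be solved deterministically in time $W^{d(d-1)}\mathrm{poly}(|G|)$.*
2. *Energy$_d$ can be solved with zero error in expected time $W^{d(d-1)}\mathrm{poly}(|G|)$.*

Here the polynomials may depend on $d$. With the algorithm of [5] as the oracle, Theorems 2 and 3 show that **the optimal exponent of $W$ is exactly $d(d-1)$** under randomized SETH. None of our proofs relies on [5].

**Theorem 4.** *Without an oracle, Energy$_d$ can be solved deterministically in time $(2nW+1)^{d^2}(2dn)^d\,\mathrm{poly}(|G|)$, where the polynomial does not depend on $d$.*

For weights in $\{-1,0,1\}$, the optimal exponent of $n$ for Energy$_d$ is therefore $d^2\pm O(d)$ under SETH.

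## 2. Preliminaries

Vectors are compared coordinatewise, and $\|\cdot\|$ is the maximum norm. Closed walks are nonempty. We allow parallel edges; in the lower bounds they can be removed by subdivision. For a positional strategy $\tau$ of Player 2, $G_\tau$ is the graph obtained by fixing $\tau$.

We use the following known facts. Numbers refer to the arXiv version of [1].

**(F1)** Player 1 loses Energy$_d$ from $v$ if and only if, for some positional $\tau$, no closed walk of weight $\ge0$ is reachable from $v$ in $G_\tau$. If she wins, she wins with finite memory. See [1, Lemmas 1, 2 and the proof of Lemma 4] and [7].

**(F2)** If Player 1 loses Inf$_d$ from $v$, then there is a positional $\tau$ such that no strongly connected component of $G_\tau$ reachable from $v$ contains a nonempty multiset of simple cycles of total weight $\ge0$. See [1, Theorem 7, Lemma 11].

**(F3)** Let $I$ be the lim inf coordinates and $J$ the lim sup coordinates of a Mix$_d$ game. If $J=\{j\}$, the winner is that of Inf$_d$ on $I\cup\{j\}$. For general $J$, if Player 1 wins Inf$_d$ on $I\cup\{j\}$ from all vertices for every $j\in J$, then she wins Mix$_d$ from all vertices. See [1, Lemmas 14, 17].

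**(F4)** In a one-dimensional mean-payoff game, either Player 1 has a positional strategy making all reachable cycles nonnegative, or Player 2 has one making them all negative [8].

All these games are determined, and all three problems are in coNP [1].

## 3. Hardness in dimension two

In Sections 3 and 4, let $D=d-1\ge1$. Index coordinates by $0,\dots,D$, and write $\lambda=(\lambda_0,\lambda')\in\mathbb R\times\mathbb R^D$.

### Gadgets

A *gadget* $\Gamma$ is a finite acyclic game graph with weights in $\mathbb Q^d$, an entry and an exit. The exit is the only vertex without outgoing edges.

Given $\lambda\in\mathbb R^d$, the exit has value $0$. Any other vertex has as its value the maximum (for Player 1) or minimum (for Player 2), over its outgoing edges $e$, of $\lambda\cdot w(e)$ plus the value of the target of $e$. The value of the entry is $\Gamma(\lambda)$.

We track three parameters:

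- the *size* is the number of edges;
- the *load* is the number of edges of nonzero weight;
- the *norm* $\|\Gamma\|$ is the largest norm of a weight.

A single edge computes a linear form. Gadgets can be combined in three ways.

- **Scalar multiples.** Scale the weights. If the scalar is negative, also swap the owners.
- **Sums.** Identify the exit of one gadget with the entry of the next.
- **Max/min circuits.** Identify the exits, and put the circuit on top using edges of weight zero. One copy of each gadget suffices, however often its vertices are used.

In the last two operations, loads add and the norm is the maximum of the norms.

Let $G(\Gamma)$ be the game obtained by adding a zero edge from the exit to the entry. Play starts at the entry. The next lemma is an instance of the separation principle of Blackwell [9] and of Chatterjee and Velner [2].

**Lemma 5.** *Let $\Gamma$ have integer weights. For each of Energy$_d$, Inf$_d$ and Mix$_d$ (with one lim sup coordinate), Player 1 wins $G(\Gamma)$ if and only if $\Gamma(\lambda)\ge0$ for all $\lambda\ge0$.*

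*Proof.* The three objectives are successively weaker, so two implications suffice.

Suppose $\Gamma(\lambda)<0$ for some $\lambda\ge0$. Player 2 plays optimally for $\lambda$ in every pass through $\Gamma$. Passes have bounded length, so the average weight vectors $a_t$ satisfy $\limsup_t\lambda\cdot a_t<0$. If the play satisfied Mix$_d$, a subsequence attaining the lim sup in the lim sup coordinate would give $\limsup_t\lambda\cdot a_t\ge0$. So Player 1 loses Mix$_d$.

Now suppose $\Gamma(\lambda)\ge0$ for all $\lambda\ge0$. Fix a positional $\tau$, and let $P$ be the convex hull of the weights of the entry–exit paths consistent with $\tau$. If $P$ missed the nonnegative orthant, separation would give $\lambda\ge0$ with $\lambda\cdot x<0$ on $P$, and then $\Gamma(\lambda)<0$. Hence some convex combination of path weights is $\ge0$, and its coefficients can be taken rational. Clearing denominators and concatenating the paths gives a closed walk of weight $\ge0$ through the entry. By (F1), Player 1 wins Energy$_d$. ∎

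Call gadgets $P_1,\dots,P_N$ *independent* if for every $\sigma\in\{\pm1\}^N$ there is $\lambda\ge0$ with $\sigma_iP_i(\lambda)>0$ for all $i$.

**Lemma 6.** *Given independent integer gadgets $P_1,\dots,P_N$ and a Boolean circuit $\varphi$ with $N$ inputs, one can construct in polynomial time an integer gadget $\Gamma$ such that $\varphi$ is satisfiable if and only if $\Gamma(\lambda)<0$ for some $\lambda\ge0$. Its size is $O(|\varphi|+\sum_i\mathrm{size}(P_i))$ and its norm is at most $\max_i\|P_i\|$.*

*Proof.* Push negations to the inputs. Replace $x_i$ by $P_i$, $\neg x_i$ by $-P_i$, AND by min and OR by max. Let $\Gamma$ be the negative of the result.

Then $\Gamma(\lambda)<0$ exactly when the circuit accepts after setting to true just the literals whose gadgets are positive at $\lambda$. These literals never include a complementary pair, so by monotonicity $\varphi$ is then satisfiable. Conversely, independence realizes every satisfying assignment by some $\lambda\ge0$. ∎

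### Folding

We obtain independent gadgets by iterating the tent map. Loff and Skomra [10] observed earlier that a one-parameter mean-payoff game can have exponentially many breakpoints.

For $1\le i\le D$ and $j\ge1$, define
$$h_{i,0}=\lambda_i,\qquad r_{i,j}=h_{i,j-1}-2^{-j}\lambda_0,\qquad h_{i,j}=|r_{i,j}|.$$

**Lemma 7.** *Fix $i$ and $m\ge1$.*

1. *The functions $\pm r_{i,j}$ and $\pm h_{i,j}$ for $j\le m$ are values of vertices of one gadget of size $O(m)$ and norm at most $1$, with weights in $2^{-m}\mathbb Z^d$.*
2. *Let $\lambda_0>0$ and $t=\lambda_i/\lambda_0\in[0,1]$. For $j\ge1$, $h_{i,j}(\lambda)/\lambda_0$ is the distance from $t$ to the nearest odd multiple of $2^{-j}$.*
3. *The signs of $r_{i,1},\dots,r_{i,m}$ are nonzero and constant as $t$ ranges over an open dyadic subinterval of $[0,1]$ of length $2^{-m}$. They give a bijection from these intervals to $\{\pm1\}^m$.*

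*Proof.* For (1), use $h=\max(r,-r)$ and $-h=\min(r,-r)$.

Part (2) follows by induction. For $j\ge2$, the odd multiples of $2^{-j}$ are the points $o\pm2^{-j}$ with $o$ an odd multiple of $2^{-(j-1)}$, and one nearest to $t$ comes from an $o$ nearest to $t$.

For (3), the signs are nonzero and constant by (2) and continuity. Given $\sigma\in\{\pm1\}^m$, choose $y_m\in(0,2^{-m})$ and put
$$y_{j-1}=2^{-j}+\sigma_jy_j\in(0,2^{-(j-1)}).$$
At $\lambda_0=1$ and $t=y_0$ we have $r_{i,j}=\sigma_jy_j$. By (2), this $t$ is not a multiple of $2^{-m}$. So the map is surjective, and hence bijective. ∎

**Proof of Theorem 1.** Take $d=2$. By Lemma 7, the gadgets $2^Nr_{1,1},\dots,2^Nr_{1,N}$ are independent. Each has size $O(N)$ and integer weights of $O(N)$ bits. Lemmas 5 and 6 therefore reduce unsatisfiability to each of the three problems in polynomial time. Membership in coNP is from [1]. ∎

The same reduction applies to every objective between Energy$_2$ and Mix$_2$, including the non-strict objectives of [6].

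## 4. The lower bound $W^{d(d-1)}$

Folding gives about $(d-1)\log_2W$ independent gadgets of norm $W$. We need $d$ times as many.

The plan is to zoom in repeatedly. We read which grid cell of side about $k^{-d}$ contains $\lambda'/\lambda_0$. We then apply an integer matrix with entries $O(k)$ that expands part of this cell to the whole cube. Lemma 8 shows that enough cells have such a matrix. Lemma 9 shows that each zoom multiplies large weights by only $O(k)$.

In this section, implied constants depend only on $d$ unless indicated otherwise. Put
$$K=\{\lambda:\lambda_0>0,\ \lambda'/\lambda_0\in[0,1]^D\}.$$
For $\delta=2^{-m}$, a *cell* is one of the closed cubes of the $\delta$-grid in $[0,1]^D$. For a cell $X$, let $K_X$ consist of those $\lambda\in K$ for which $\lambda'/\lambda_0$ lies in $X$ at distance at least $\delta/8$ from its boundary.

**Lemma 8.** *For every sufficiently large integer $k$ there are $\delta=2^{-m}=\Theta(k^{-d})$, a set $T$ of $\Omega(k^{dD}/\log k)$ cells, and integer $d\times d$ matrices $M_X$ for $X\in T$, such that:*

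1. *the entries of $M_X$ are $O(k)$;*
2. *$\|M_X(1,z)\|=O(k\delta)$ for all $z\in X$;*
3. *$M_XK_X\supseteq K$.*

*Proof.* Let $Q=2(9k)^D$. Consider primes $q\in(Q,2Q]$ and vectors $p\in\{0,\dots,q-1\}^D$. Call $(q,p)$ *regular* if the lattice
$$L=\{a\in\mathbb Z^D:a\cdot p\equiv0\pmod q\}$$
has no nonzero vector of norm at most $k$. Since $k<q$, each such vector lies in $L$ for a $1/q$ fraction of the $p$. So for each $q$, the fraction of irregular $p$ is at most $(3k)^D/Q=3^{-D}/2$.

*Short vectors.* Let $(q,p)$ be regular and put $t=p/q$. Then $p\ne0$, and $L$ has index $q$. By Minkowski's second theorem, the successive minima of $L$ in the maximum norm have product at most $q$. Each exceeds $k$, so each is at most $q/k^{D-1}\le C_1k$, where $C_1=4\cdot9^D$.

Hence there is a nonsingular $D\times D$ matrix $A$ with rows in $L$ and entries bounded by $C_1k$. We have $At\in\mathbb Z^D$ and $|\det A|\ge q\ge k^D$. By Cramer's rule, the entries of $A^{-1}$ are $O(1/k)$.

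*Separation.* Distinct regular pairs give distinct points, because $q$ is the reduced denominator of $t$. If $\tilde t=\tilde p/\tilde q$ is another such point, then $A(\tilde t-t)$ is a nonzero vector of $\tilde q^{-1}\mathbb Z^D$. Therefore
$$\|\tilde t-t\|\ge\frac1{2QDC_1k}.$$
Let $\delta=2^{-m}$ be the largest power of two strictly below this bound. Then $\delta=\Theta(k^{-d})$, and each cell contains at most one such point.

*Counting.* Multiplication by $2^m$ permutes the residues modulo $q$, and at least a third of the residues lie in $[q/4,3q/4]$. So for at least a $3^{-D}$ fraction of the $p$, every coordinate of $p/q$ is at distance at least $\delta/4$ from $\delta\mathbb Z$. At least $3^{-D}q^D/2$ of these $p$ are regular.

Let $T$ be the set of cells containing the resulting points. By Chebyshev's estimate there are $\Omega(Q/\log Q)$ choices of $q$. Hence $|T|=\Omega(Q^d/\log Q)=\Omega(k^{dD}/\log k)$.

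*The matrices.* Let $X\in T$ contain $t=p/q$. Choose a row vector $b\in\mathbb Z^D$ with $b\cdot p\equiv1\pmod q$. After subtracting an integer combination of the rows of $A$, we may assume $b=-\theta A$ with $\theta\in[0,1)^D$. For a positive integer constant $\gamma$, define
$$M_X\lambda=\big(\lambda_0/q+b\cdot u,\ \gamma Au\big),\qquad\text{where }u=\lambda'-\lambda_0t.$$
This matrix is integral, because $1/q-b\cdot t$ and $At$ are integral. Its entries are $O(k)$, which is (1). For $\lambda=(1,z)$ with $z\in X$ we have $\|u\|\le\delta$. Since also $1/q=O(k\delta)$, we get (2).

For (3), let $\mu\in K$ and put
$$u=A^{-1}\mu'/\gamma,\qquad\lambda_0=q(\mu_0+\theta\cdot\mu'/\gamma),\qquad\lambda'=\lambda_0t+u.$$
Then $M_X\lambda=\mu$ and $\lambda_0\ge q\mu_0>0$. As $\|\mu'\|\le\mu_0$,
$$\|\lambda'/\lambda_0-t\|=O\big(1/(\gamma kq)\big)=O(\delta/\gamma).$$
Choose $\gamma$, depending only on $d$, so that this is at most $\delta/8$. Then $\lambda\in K_X$. ∎

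Fix these data, and note that $m=\Theta(\log k)$.

**Cell tests.** Let $\sigma_{ij}(X)$ be the sign of $r_{i,j}$ on $K_X$. For $S\subseteq T$, define
$$I_S=\max\Big(-\delta\lambda_0,\ \max_{Y\in S}\ \min_{i\le D,\,j\le m}8\sigma_{ij}(Y)\,r_{i,j}\Big).$$
By Lemma 7, $|r_{i,j}|\ge\delta\lambda_0/8$ on every $K_X$, and distinct cells have distinct sign patterns. So for $X\in T$ and $\lambda\in K_X$,
$$I_S(\lambda)\ge\delta\lambda_0\ \text{ if }X\in S,\qquad I_S(\lambda)\le-\delta\lambda_0\ \text{ if }X\notin S.\tag{1}$$
The folding gadgets are shared among all $Y\in S$. Thus $I_S$ has load $O(m)$, norm at most $8$, and weights in $\delta\mathbb Z^d$.

**Lemma 9.** *There are $C=C(d)\ge2$ and $s=s(d,k)$ such that every integer gadget $\Gamma$ can be transformed into an integer gadget $\Gamma^*$ with*
$$\Gamma^*(\lambda)=\Gamma(M_X\lambda)\qquad\text{for all }X\in T,\ \lambda\in K_X,$$
*and*
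$$\|\Gamma^*\|\le Ck\max(\|\Gamma\|,\delta^{-2}),$$
$$\mathrm{load}(\Gamma^*)\le Cm^2\,\mathrm{load}(\Gamma),\qquad\mathrm{size}(\Gamma^*)\le\mathrm{size}(\Gamma)+s\cdot\mathrm{load}(\Gamma).$$
*For fixed $d$ and $k$, the transformation takes polynomial time.*

*Proof.* **Step 1: multiplying by an integer that depends on the cell.** Let $g$ be a gadget of load $O(m)$, and let $\alpha>0$ satisfy $0\le g(\lambda)\le\alpha\delta\lambda_0$ on every $K_X$. By (1), the gadget
$$[S]g=\max\big(0,\min(g,\alpha I_S)\big)$$
equals $g$ on $K_X$ if $X\in S$, and equals $0$ on $K_X$ if $X\in T\setminus S$.

Let $a:T\to\mathbb Z$ satisfy $|a(X)|=O(k)$. Let $S_b^\pm$ be the set of cells $X$ such that $a(X)$ has sign $\pm$ and bit $b$ of $|a(X)|$ is $1$. Then
$$a\star g=\sum_b2^b\big([S_b^+]g-[S_b^-]g\big)$$
has value $a(X)g(\lambda)$ on $K_X$. The sum has $O(m)$ terms, so its load is $O(m^2)$. Its norm is $O(k)\max(\|g\|,\alpha)$.

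We now compute the $j$-th coordinate of $M_X\lambda$ in two ways.

**Step 2: small fractional weights.** Let $z=z(X)$ be the corner of $X$ whose coordinates are odd multiples of $\delta$. Put $g_0=\delta\lambda_0$, and $g_i=h_{i,m}$ for $i\ge1$. On $K_X$, all of these lie in $[0,\delta\lambda_0]$. Moreover, for $i\ge1$ we have $g_i=\pm(\lambda_i-z_i\lambda_0)$, with a sign that depends only on $X$ and $i$. Now
$$(M_X\lambda)_j=\frac{(M_X(1,z))_j}{\delta}\,\delta\lambda_0+\sum_{i=1}^D(M_X)_{ji}(\lambda_i-z_i\lambda_0).$$
The first coefficient is an integer because $(1,z)\in\delta\mathbb Z^d$, and it is $O(k)$ by Lemma 8(2). So $(M_X\lambda)_j=\sum_{i=0}^Da_{ji}(X)g_i(\lambda)$ with integers $a_{ji}(X)=O(k)$.

Step 1 with $\alpha=1$ gives a gadget $E_j=\sum_ia_{ji}\star g_i$ for this function. Its weights lie in $\delta\mathbb Z^d$, and its norm is $O(k)$.

**Step 3: large integer weights.** Apply Step 1 to $(M_X\lambda)_j=\sum_{i=0}^D(M_X)_{ji}\lambda_i$, with $g=\lambda_i$ and $\alpha=1/\delta$. This gives a gadget $E'_j$ with the same values as $E_j$ on every $K_X$. It has integer weights and norm $O(k/\delta)$.

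**Step 4: combining the two.** Given $c\in\mathbb Z^d$, write $c_j=\bar c_j+c'_j$, where $\bar c_j$ is a multiple of $1/\delta$, $|\bar c_j|\le|c_j|$ and $|c'_j|<1/\delta$. The gadget
$$\Gamma_c=\sum_j(\bar c_jE_j+c'_jE'_j)$$
has integer weights and value $c\cdot M_X\lambda$ on $K_X$. Its norm is $O(k)\max(\|c\|,\delta^{-2})$ and its load is $O(m^2)$. Its size is bounded in terms of $d$ and $k$.

Obtain $\Gamma^*$ by replacing each edge of $\Gamma$ of weight $c\ne0$ with a zero edge followed by a copy of $\Gamma_c$. The identity follows by backward induction on $\Gamma$, and the bounds follow from those for $\Gamma_c$. ∎

**Proposition 10.** *Fix $d\ge2$ and $\eta>0$. For every $N$, one can construct in time $2^{O(\eta N)}\mathrm{poly}(N)$ a family of $N$ independent integer gadgets, each of size $O_\eta(2^{\eta N})$ and norm $O_\eta(2^{(1/(dD)+\eta)N})$.*

*Proof.* Let $B=\lfloor\log_2|T|\rfloor$, so that $B\ge(dD-o(1))\log_2k$ as $k\to\infty$. Fix a constant $k$ so large that $\delta\le1/8$ and
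$$\frac{\log_2(Ck)}B\le\frac1{dD}+\eta,\qquad\frac{\log_2(Cm^2)}B\le\eta.$$
The cells and matrices are now fixed finite data. Fix a surjection $\beta:T\to\{\pm1\}^B$. For $1\le b\le B$, put
$$P_{b,0}=\delta^{-1}I_{\{X:\ \beta_b(X)=1\}},\qquad P_{b,\ell+1}=(P_{b,\ell})^*.$$

Let $R=\lceil N/B\rceil$. We claim that the $BR$ gadgets with $0\le\ell<R$ are independent. Given the desired signs, choose cells $X_0,\dots,X_{R-1}$ such that $\beta(X_\ell)$ is the $\ell$-th block of signs. Pick any $\lambda^{(R)}\in K$. Using Lemma 8(3) for $\ell=R-1,\dots,0$, choose
$$\lambda^{(\ell)}\in K_{X_\ell}\quad\text{with}\quad M_{X_\ell}\lambda^{(\ell)}=\lambda^{(\ell+1)}.$$
Then $\lambda^{(0)}\ge0$, and Lemma 9 gives $P_{b,\ell}(\lambda^{(0)})=P_{b,0}(\lambda^{(\ell)})$. By (1), this has sign $\beta_b(X_\ell)$, which proves the claim.

Each $P_{b,0}$ is integral, with norm at most $8/\delta\le\delta^{-2}$. Since $\ell\le N/B$, Lemma 9 bounds all norms by $\delta^{-2}(Ck)^{N/B}$ and all sizes by $O_k((Cm^2)^{N/B})$. Keep any $N$ of the gadgets. ∎

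**Proof of Theorem 2.** Let $\kappa=d(d-1)$; we may assume $\varepsilon<\kappa$. Proposition 10 and Lemmas 5 and 6 turn $\varphi$ into a game that Player 1 wins exactly when $\varphi$ is unsatisfiable. For fixed $\eta$, this game has
$$W=O(2^{(1/\kappa+\eta)N}),\qquad|G|\le2^{\eta N}\mathrm{poly}(|\varphi|).$$
An algorithm with running time $O(W^{\kappa-\varepsilon}|G|^c)$ solves it in time
$$2^{(1-\varepsilon/\kappa+(\kappa+c)\eta)N}\mathrm{poly}(|\varphi|).$$
For small enough $\eta$, both this time and the construction time have the required form.

For unit weights, replace each edge of the gadget by a path of $W$ edges with weights in $\{-1,0,1\}^d$ and the same total. The gadget's value is unchanged, so Lemma 5 still applies. The game now has $2^{(1/\kappa+2\eta)N}\mathrm{poly}(|\varphi|)$ vertices and edges. For small $\eta$ we have $(\kappa-\varepsilon)(1/\kappa+2\eta)<1$. Since $\kappa\ge2$, writing the game down is also fast enough. ∎

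## 5. Flags and the mean-payoff algorithm

Our flags are a variant of the perfect half-spaces of [3, 4].

Let $\mathcal S=\mathbb Z^d\cap[-nW,nW]^d$. It contains the unit vectors and the weights of all simple paths and simple cycles. A *flag* of length $j$ is a sequence $F=(\nu_1,\dots,\nu_j)$ of pairwise orthogonal, nonzero, primitive integer vectors with two properties. Writing $F\cdot x=(\nu_1\cdot x,\dots,\nu_j\cdot x)$, they are:

- each subspace $U_i=\{\nu_1,\dots,\nu_i\}^\perp$ is spanned by vectors of $\mathcal S$;
- $F\cdot\mathbf e\ge_{\rm lex}0$ for every standard unit vector $\mathbf e$.

The second property implies
$$x\ge0\ \Longrightarrow\ F\cdot x\ge_{\rm lex}0.\tag{2}$$
The *kernel* of $F$ is $U_j$. The flag is *complete* if $j=d$.

For a complete flag, the chain $U_1\supset\dots\supset U_d=0$ is determined by choosing one vector of $\mathcal S$ in each $U_i\setminus U_{i+1}$, for $1\le i<d$. The chain determines each $\nu_i$ up to sign. So there are at most
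$$\Phi=2^d(2nW+1)^{d(d-1)}$$
complete flags. By Gram–Schmidt orthogonalization, they have polynomial bit length and can be listed in time $\Phi\cdot\mathrm{poly}(|G|)$.

**Lemma 11.** *Let $F$ be an incomplete flag with kernel $U$, and let $Y\subseteq\mathcal S\cap U$. Suppose that the cone generated by $Y$ and the negative unit vectors lying in $U$ is not all of $U$. Then $F$ extends to a flag $(F,\nu)$ with $\nu\cdot y\le0$ for all $y\in Y$.*

*Proof.* If the cone spans $U$, it has a facet, whose span is a hyperplane of $U$ spanned by generators. Take the primitive outer normal of this facet in $U$. Otherwise, extend the span of the cone to a hyperplane of $U$ using vectors of $\mathcal S\cap U$, and take a primitive normal in $U$.

In both cases $\nu$ is nonpositive on the generators. So $\nu\cdot\mathbf e\ge0$ for the unit vectors in $U$. The other unit vectors already satisfy $F\cdot\mathbf e>_{\rm lex}0$. ∎

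The hypothesis holds for $Y=\emptyset$, so every flag extends to a complete one. For a complete flag $F$ and an integer $Z$, put
$$\ell_F=\sum_{i=1}^dZ^{2(d-i)}\nu_i.$$
An integer polynomial with coefficients bounded by $Z-1$ in absolute value has, at $Z$, the sign of its leading coefficient. We can therefore choose $Z$ of polynomial bit length so that $\ell_F\cdot y$ has the lexicographic sign of $F\cdot y$, for all complete $F$ and all $y\in\mathcal S$. In particular, $\ell_F\ge0$.

**Proof of Theorem 3(1).** We follow the scheme of [2], with the $\ell_F$ as a smaller set of candidate hyperplanes.

Since $\ell_F\ge0$, if Player 2 wins the one-dimensional game with weights $\ell_F\cdot w$ from $v$, then he wins Inf$_d$ from $v$.

Conversely, suppose he wins Inf$_d$ from some vertex. Take $\tau$ from (F2), and take a reachable bottom strongly connected component of $G_\tau$. Let $Y$ be the set of weights of its simple cycles. No nontrivial nonnegative combination of $Y$ and the negative unit vectors is zero, since a rational such combination would contradict (F2). So every subset of these vectors generates a cone containing no line.

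Apply Lemma 11 repeatedly, each time to the vectors of $Y$ in the current kernel. This gives a complete flag $F$ with $F\cdot y\le_{\rm lex}0$ for all $y\in Y$. The inequality is strict because $y\ne0$. Hence Player 2 wins the $\ell_F$-game in that component.

The algorithm solves the $\ell_F$-games for all complete $F$ and all vertices. If Player 2 wins one from some vertex $v$, it deletes his attractor of $v$ (the vertices from which he can force a visit to $v$) and repeats on the remaining subgame.

Only Player 1 can leave the remaining subgame, and only into vertices already known to be losing for her. By prefix independence, every deleted vertex is therefore losing for her. When no test succeeds, she wins from every remaining vertex. The algorithm makes at most $n^2\Phi$ oracle calls.

For Mix$_d$, run the tests on the coordinates $I\cup\{j\}$ for each $j\in J$. By (F3), a successful test yields a vertex winning for Player 2. If all tests fail, then (F3) shows that Player 1 wins from every remaining vertex. ∎

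## 6. A deterministic algorithm for energy games

We turn the cycle decomposition of Kosaraju and Sullivan [11] into a progress measure in the style of Jurdziński [12].

A *label* is a triple $(F,\rho,z)$, where $F=(\nu_1,\dots,\nu_d)$ is a complete flag, $\rho=(\rho_0,\dots,\rho_d)\in\{1,\dots,n\}^{d+1}$ and $z\in\mathbb Z^d$. Labels are totally ordered by lexicographic comparison of their *keys*
$$(\rho_0;\ \ \nu_1,\ \nu_1\cdot z,\ \rho_1;\ \ \dots;\ \ \nu_d,\ \nu_d\cdot z,\ \rho_d),$$
where the vectors $\nu_i$ are compared in any fixed total order.

Put $(F,\rho,z)+x=(F,\rho,z+x)$. Adding $x$ preserves the order, because two entries $\nu_i\cdot z$ are compared only when the vectors $\nu_i$ agree.

Given a labelling $\mu$ of the vertices, an edge $e$ from $v$ to $v'$ is *good* if
$$\mu(v)>\mu(v')+w(e).$$

**Lemma 12.** *Let $C$ be a closed walk of good edges. For some $i$, the flags of all vertices of $C$ share a prefix $(\nu_1,\dots,\nu_i)$ such that $\nu_h\cdot w(C)=0$ for $h<i$ and $\nu_i\cdot w(C)<0$. In particular, $w(C)\not\ge0$.*

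*Proof.* Take the earliest key position that decides the comparison on some edge of $C$. At earlier positions, equality holds on every edge. At this position, "$\ge$" holds on every edge and "$>$" holds on at least one.

Entries $\rho_i$ and $\nu_i$ are unaffected by adding $w(e)$, so they cannot decrease around a closed walk. The position is therefore some $\nu_i\cdot z$, and $\nu_1,\dots,\nu_i$ are constant on $C$. Summing around $C$ gives the stated relations. The last assertion follows from (2). ∎

**Lemma 13.** *Let $H$ be a subgraph of $G$ with no closed walk of weight $\ge0$. Its vertices have labels with $\|z\|\le dnW$ under which all its edges are good.*

*Proof.* We define a recursive procedure. Its input is a subgraph $H'$ of $H$ and a flag $F$ of length $j$ whose kernel $U$ contains the weights of all closed walks of $H'$. We start with $H$ and the empty flag.

Number the strongly connected components of $H'$ so that edges between components decrease the number. Let $\rho_j(v)$ be the number of the component of $v$. If $j=d$, then $U=0$, so $H'$ is acyclic. In that case give its vertices the flag $F$ and stop.

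Otherwise, consider each component $B$, and let $Y$ be the set of weights of its simple cycles. We claim that Lemma 11 applies. This is clear if $Y=\emptyset$. If $Y\ne\emptyset$, take a closed walk $C_0$ through all vertices of $B$. Were the cone equal to $U$, it would contain $-w(C_0)$. Clearing denominators would give
$$n_0\,w(C_0)+\sum_Cn_C\,w(C)\ge0,$$
with integers $n_0\ge1$ and $n_C\ge0$, where $C$ ranges over the simple cycles of $B$. Splicing these cycles into $n_0$ copies of $C_0$ would give a closed walk of weight $\ge0$, a contradiction.

So $F$ extends by a vector $\nu_{j+1}$ that is nonpositive on all cycles of $B$. Choose a base vertex in $B$. For each $v\in B$, fix a simple path in $B$ from $v$ to the base of maximum $\nu_{j+1}$-weight, and call this weight $\phi_{j+1}(v)$. As no cycle is positive, every edge $e=(v,v')$ of $B$ satisfies
$$\phi_{j+1}(v)\ge\phi_{j+1}(v')+\nu_{j+1}\cdot w(e).$$
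Call $e$ *tight* if equality holds. Closed walks of tight edges have $\nu_{j+1}$-weight zero. Recurse on the vertices of $B$ with the tight edges and the flag $(F,\nu_{j+1})$.

It remains to define $z(v)$. Let $B_1\supseteq\dots\supseteq B_d$ be the components containing $v$ for which $\nu_1,\dots,\nu_d$ were chosen. Let $b_i$ be the base of $B_i$, and put $b_{d+1}=v$. Concatenate the fixed paths from $b_{i+1}$ to $b_i$ in $B_i$, for $i=d,\dots,1$. Let $z(v)$ be the weight of this walk, so that $\|z(v)\|\le dnW$.

The part of the walk from $v$ to $b_{i+1}$ is tight for $\nu_i$. Hence the part from $v$ to $b_i$ has $\nu_i$-weight $\phi_i(v)$. The rest of the walk is the same for all vertices of $B_i$. So $\nu_i\cdot z-\phi_i$ is constant on $B_i$.

Every edge is eventually discarded by the recursion, either because it joins two components or because it is not tight. The corresponding key position gives a strict inequality in the required direction, and all earlier positions give equalities. So every edge is good. ∎

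**Proof of Theorem 4.** List the labels with $\|z\|\le dnW$ in increasing order, and add a largest element $\top$. An edge into a vertex labelled $\top$ is never good. Call a vertex *satisfied* if one of the following holds:

- it is labelled $\top$;
- it belongs to Player 1 and all its outgoing edges are good;
- it belongs to Player 2 and some outgoing edge is good.

Start with the least label everywhere. While some vertex is unsatisfied, replace its label by the next one in the list.

Let $\mu^*$ be any labelling from this list that satisfies all vertices. The current labelling $\mu$ always obeys $\mu\le\mu^*$. Indeed, if $\mu\le\mu^*$ and $\mu(v)=\mu^*(v)$, then $v$ is satisfied under $\mu$, because addition preserves the order. So its label is not raised.

Suppose Player 1 loses from $v$. Apply Lemma 13 to the part of $G_\tau$ reachable from $v$, with $\tau$ from (F1), and label all other vertices $\top$. This gives such a $\mu^*$, so the final label of $v$ is not $\top$.

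Conversely, suppose the final label of $v$ is not $\top$. Then Player 2 has a positional strategy under which all edges reachable from $v$ are good. By Lemma 12 and (F1), Player 1 loses from $v$.

The number of labels is at most
$$\Phi\,n^{d+1}(2dnW+1)^d\le n\,(2dn)^d(2nW+1)^{d^2}.$$
Each vertex passes through the list at most once, and each step takes polynomial time. ∎

## 7. The optimal exponent for energy games

Fix $d$. We reduce Energy$_d$ to a large one-dimensional game, adapting the perfect half space games of [4]. We then solve that game in expected time linear in the number of flags, up to a factor $\mathrm{poly}(|G|)$.

### The flag game

The flags form a tree $\mathcal T$ under the prefix order. Its root is the empty flag $\epsilon$, its leaves are the complete flags, and $|\mathcal T|\le(d+1)\Phi$. Define a one-dimensional game $\mathcal H$ as follows.

- For $u\in\mathcal T$ and $v\in V$, there is a Player 2 vertex $(u,v)$.
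- If $c$ is a child of $u$ and has length $j$, there is an edge $(u,v)\to(c,v)$ of weight $0$. There is also an *upward* edge $(c,v)\to(u,v)$ of weight $Z^{2(d-j)+1}$.
- For each complete $F$, there is a vertex $[F,v]$ with the same owner as $v$, and an edge $(F,v)\to[F,v]$ of weight $0$.
- For each complete $F$ and each edge $e=(v,v')$ of $G$, there is an edge $[F,v]\to(F,v')$ of weight $\ell_F\cdot w(e)$.

The weights are integer polynomials in $Z$. Choose $Z$, of polynomial bit length, larger than the number of vertices of $\mathcal H$ times the largest absolute coefficient. Then the weight of each simple cycle has the sign of its leading coefficient.

**Lemma 14.** *Player 1 loses Energy$_d$ from $v_0$ if and only if she loses the mean-payoff game $\mathcal H$ from $(\epsilon,v_0)$.*

*Proof.* Suppose she loses in $G$. Take $\tau$ from (F1), and label the reachable part of $G_\tau$ by Lemma 13. Write $F(v)$ for the flag of $v$. From $(u,v)$, let Player 2 follow the tree path to $(F(v),v)$ and then move to $[F(v),v]$. If he owns that vertex, he follows $\tau$.

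A reachable simple cycle under this strategy projects to a closed walk $C$ of good edges. Take $i$ from Lemma 12. The cycle stays in the subtree rooted at $(\nu_1,\dots,\nu_i)$, so its upward edges have degree less than $2(d-i)$. Its leading coefficient is therefore $\nu_i\cdot w(C)<0$. So Player 2 wins $\mathcal H$.

Conversely, suppose Player 2 wins $\mathcal H$, and fix a positional strategy as in (F4). Every reachable closed walk decomposes into negative simple cycles, so it has a negative leading coefficient.

Suppose for a contradiction that Player 1 wins $G$. Let her use a finite-memory winning strategy in $\mathcal H$, ignoring the flags. The resulting play is ultimately periodic. Let $x$ be the total weight of the edges of $G$ taken during one period. Then $x\ge0$, since her strategy is winning.

Let $u=(\nu_1,\dots,\nu_j)$ be the longest common prefix of the flags visited in the period. In the weight of the period, the terms of degree at least $2(d-j)$ are
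$$\sum_{i\le j}(\nu_i\cdot x)Z^{2(d-i)}.$$
By (2), this polynomial is zero or has a positive leading coefficient. If $j<d$, the period also contains an upward edge into $u$, so the coefficient of $Z^{2(d-j)-1}$ is positive. In every case, the weight of the period does not have a negative leading coefficient. This is a contradiction. ∎

### Credits

In a one-dimensional game, let $\mathrm{cr}(p)\in\mathbb N\cup\{\infty\}$ be the least initial credit with which Player 1 wins the energy game from $p$. We use two standard facts [13, 14].

First, $\mathrm{cr}$ is the least nonnegative solution of the inequalities
$$x(p)\ge x(p')-w(e),\tag{3}$$
required for all outgoing edges $e=(p,p')$ when $p$ belongs to Player 2, and for some outgoing edge when $p$ belongs to Player 1.

Second, $\mathrm{cr}(p)$ is finite exactly when Player 1 wins the mean-payoff game from $p$. It is then at most the number of vertices times the largest absolute weight.

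The next lemma is also essentially in [13].

**Lemma 15.** *Credits can be computed with polynomially many oracle calls on games of polynomial size. For each $p$, Player 2 has a positional strategy that can be fixed without changing $\mathrm{cr}(p)$.*

*Proof.* Given $p$ and $a\in\mathbb N$, let Player 2 have the option, after every move, of returning to $p$ by an edge of weight $a$. If $\mathrm{cr}(p)\le a$, Player 1 keeps the running sum at least $-a$ by restarting her strategy after each return. If $\mathrm{cr}(p)>a$, Player 2 can force a sum below $-a$ within a bounded number of moves, return, and repeat. So Player 1 wins this mean-payoff game from $p$ exactly when $\mathrm{cr}(p)\le a$. Binary search now computes $\mathrm{cr}(p)$.

The second claim is trivial if $\mathrm{cr}(p)=0$. Otherwise take $a=\mathrm{cr}(p)-1$, or take the bound on finite credits if $\mathrm{cr}(p)=\infty$. By (F4), Player 2 wins the modified game positionally. Fixing his choices at the original vertices leaves the credit of $p$ above $a$, and hence unchanged. ∎

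### Solving the flag game

We apply Clarkson's reweighting method [15] at each level of the tree, with the sampling argument of Gärtner and Welzl [16].

Let $A\subseteq\mathcal T$ be connected, and let $b:A\times V\to\mathbb N\cup\{\infty\}$. Let $\mathcal H[A,b]$ be the restriction of $\mathcal H$ to flags in $A$, with one extra edge from each $(u,v)$. If $b(u,v)$ is finite, this edge has weight $-b(u,v)$ and leads to a sink with a zero loop. Otherwise it leads to a sink with a negative loop. Its effect on credits is the constraint $x(u,v)\ge b(u,v)$. When $A$ is enlarged, we extend $b$ by zero.

Suppose all flags in $A$ have length at most $j$. Let $A^{\downarrow j}$ consist of $A$ and all descendants of its members of length $j$. Define $\mathrm{Solve}_j(A,b)$ to be the vector of credits of $\mathcal H[A^{\downarrow j},b]$, restricted to $A\times V$.

**Lemma 16.** *Given $\mathcal T$, one can compute $\mathrm{Solve}_j(A,b)$ with zero error in expected time $|A^{\downarrow j}|\cdot P$, using oracle calls of size at most $P$. Here $P$ is polynomial in $|A|$, $|G|$ and the bit length of $b$.*

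*Proof.* We use downward induction on $j$. Let $\mathcal C$ be the set of children of the members of $A$ of length $j$. If $\mathcal C$ is empty, as it is for $j=d$, apply Lemma 15.

Otherwise, for $R\subseteq\mathcal C$, let $f(R)$ be the restriction of $\mathrm{Solve}_{j+1}(A\cup R,b)$ to $A\times V$. We must compute $f(\mathcal C)$.

*Children as constraints.* Let $c\in\mathcal C$ have parent $u$, and let $x$ be a vector on $A\times V$. Put
$$b'(c,v)=\max\big(0,\ x(u,v)-Z^{2(d-j)-1}\big),\qquad y=\mathrm{Solve}_{j+1}(\{c\},b').$$
Say that $x$ *satisfies* $c$ if $x(u,v)\ge y(c,v)$ for all $v$, and that it *violates* $c$ otherwise.

The subtree of $c$ meets the rest of the game only in the edges between $(u,v)$ and $(c,v)$. All these vertices belong to Player 2, so (3) imposes a separate inequality for each such edge. The bounds $b'$ express the upward inequalities, and $y$ gives the least values at $c$ compatible with them.

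Thus $x$ satisfies $c$ exactly when it extends to the subtree of $c$ so that (3) holds there and on the connecting edges. It follows that $f(R)$ is the least vector that obeys the constraints of $\mathcal H[A,b]$ and satisfies every $c\in R$. In particular:

**(a)** $f$ is monotone, and $f(R\cup R')=f(R)$ if and only if $f(R)$ satisfies every member of $R'$.

Put $\Delta=(n|A|)^2$. We also have:

**(b)** Every $R$ has a subset $R_0$ with $|R_0|\le\Delta$ and $f(R_0)=f(R)$.

To prove (b), take for each $p\in A\times V$ the positional strategy of Lemma 15 in the game defining $f(R)$. It enters the subtrees of at most $n|A|$ children. Let $R_0$ collect these children over all $p$. Each strategy remains available from its vertex $p$ when the other subtrees are deleted. Hence $f(R_0)\ge f(R)$, and monotonicity gives equality.

*The algorithm.* Give each child multiplicity $1$, and repeat the following round.

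1. Draw $s=6\Delta^2$ children independently, with probabilities proportional to their multiplicities. Let $R$ be the set drawn.
2. Compute $f(R)$, and test it against every $c\in\mathcal C$.
3. If no child is violated, return $f(R)$.
4. If the violated children carry at most a $1/(3\Delta)$ fraction of the total multiplicity, double their multiplicities.

By (a), the returned vector is $f(\mathcal C)$.

*The number of rounds.* Imagine one further draw. By (a), it is violated exactly when deleting it from the $s+1$ draws changes $f$. By (b) and monotonicity, at most $\Delta$ of the draws have this property. By symmetry, the expected fraction of violated multiplicity is at most $\Delta/(s+1)<1/(6\Delta)$. By Markov's inequality, each round therefore returns or doubles with probability at least $1/2$.

Let $R_0$ be given by (b) for $\mathcal C$. Whenever some child is violated, so is a member of $R_0$; otherwise $f(R)=f(R\cup R_0)=f(\mathcal C)$. After $t$ doubling rounds, some member of $R_0$ thus has multiplicity at least $2^{t/\Delta}$. Comparing with the total multiplicity gives
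$$2^{t/\Delta}\le|\mathcal C|\,e^{t/(3\Delta)},$$
so $t\le3\Delta\ln|\mathcal C|$. The expected number of rounds is $O(1+\Delta\log|\mathcal C|)$, which is polynomial.

*The cost of a round.* A round makes one recursive call on $A\cup R$. This set has polynomial size, and $(A\cup R)^{\downarrow(j+1)}\subseteq A^{\downarrow j}$. The round also makes one call on each singleton $\{c\}$, and the subtrees of these children are disjoint subsets of $A^{\downarrow j}$. All finite credits and all multiplicities have polynomial bit length.

By induction, the expected cost of a round, conditioned on the past, is $|A^{\downarrow j}|$ times a polynomial. Multiplying by the expected number of rounds completes the induction. Since $d$ is fixed, the degree of the polynomial stays bounded. ∎

**Proof of Theorem 3(2).** Construct $\mathcal T$ and compute $\mathrm{Solve}_0(\{\epsilon\},0)$. Lower bounds of zero do not change credits. By Lemma 14, Player 1 therefore wins Energy$_d$ from $v$ exactly when the computed credit of $(\epsilon,v)$ is finite. By Lemma 16, the expected time is
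$$|\mathcal T|\cdot\mathrm{poly}(|G|)\le W^{d(d-1)}\mathrm{poly}(|G|),$$
and all oracle calls have size $\mathrm{poly}(|G|)$. ∎

We leave open whether Theorem 3(2) can be derandomized with the same exponent.
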